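\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}

\title{Linear bottom-mass corrections to $Wb\bar b$ and $Zb\bar b$ production\\ at NLO and at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive analytically the leading power corrections in the bottom-quark mass $m$ to the production of a $W$ or $Z$ boson with two $b$ jets. At NLO in QCD the massless limit is approached linearly in $m$, not quadratically. We give the coefficient for all partonic channels and any jet radius $R$. For narrow, well separated jets the relative correction is $\alpha_sC_F\,m/(2p_TR)$ per jet. We also obtain, in full colour, the term linear in $m$ of the two-loop--tree interference, which is missing from the massified amplitudes used in NNLO predictions. It is finite, is fixed by tree amplitudes, and is odd under reflections in a plane containing the beams. The power-suppressed error of two-loop massification is therefore $O(m^2)$ for fiducial cross-sections and $m_{b\bar b}$ distributions. Adding the new term gives the same accuracy for reflection-odd observables.
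\end{abstract}

\section{Introduction}
\label{sec:intro}

Measurements of $VH$ production ($V=W,Z$) with $H\to b\bar b$, and of single-top production, rely on accurate predictions for a weak boson accompanied by two $b$ jets. The bottom-quark mass $m$ matters for these predictions. Febres Cordero, Reina and Wackeroth computed the NLO QCD corrections with exact mass dependence~\cite{FRW}. For Tevatron cuts they found that the massless approximation is too large by 8--10\%, mostly at low $m_{b\bar b}$.

NNLO results now exist for massless~\cite{HPPZ} and for massive~\cite{Buonocore,MSW} bottom quarks. The massive calculations obtain the two-loop amplitude by massification~\cite{massif}, which keeps only the terms that do not vanish as $m\to0$. The remainder is quoted in Ref.~\cite{Buonocore} as $O(m/Q)$, with $Q$ a hard scale. For the related process $t\bar tW$, the two-loop amplitude with exact mass dependence has been computed at leading colour~\cite{ttW}. The massless calculations rely on the expectation that infrared-safe $b$-jet cross-sections have mass corrections of order $m^2/p_T^2$~\cite{BSZ}. Power corrections to such cross-sections have recently been studied numerically, and can be sizeable~\cite{Generet,Gauld}.

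Two earlier results are closest to ours. Dai, Kim and Leibovich~\cite{DKL} computed the one-loop heavy-quark jet function for small $R$. Its expansion contains the narrow-jet limit of our NLO result, although we have not seen the odd power pointed out. Stotsky~\cite{Stotsky} found an imaginary $O(m)$ term in an explicit two-loop calculation of $l^+l^-\to\gamma\gamma$. Odd powers also occur in non-planar $gg\to HH$ amplitudes~\cite{DMSW}. We build on the known roles of soft-quark emission~\cite{vBBLW} and soft-quark exchange~\cite{LiuPenin} at subleading power.

In this paper we determine the complete $O(m)$ term of the NLO cross-section, Eq.~(\ref{eq:siglin}), and of the two-loop--tree interference, Eq.~(\ref{eq:Mlin}). To our knowledge neither was known. Both come from a bottom quark with momentum of order $m$. Loop integrals are expanded by regions~\cite{BS}, the method that also underlies massification, and our statements about loops assume the set of regions listed in Section~\ref{sec:nlo}. Throughout, $O(m^2)$ includes powers of $\ln m$.

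\section{NLO calculation}
\label{sec:nlo}

The Born channels are $q\bar q'\to Wb\bar b$ and $q\bar q,\,gg\to Zb\bar b$. At NLO we need their one-loop corrections and the channels with one more light parton, including $qg\to Vb\bar bq'$. We take $V$ on shell and the beams unpolarized. Jets are defined by the $k_T$, Cambridge/Aachen or anti-$k_T$ algorithm~\cite{jets}, with four-momentum recombination and with distances $\Delta R$ measured in rapidity and azimuth.

We require two jets above a fixed $p_T$ threshold and within a fixed rapidity range, one containing the $b$ and the other the $\bar b$. All cuts and bins, including a possible veto on a third jet, are described by a weight $F$ that depends on the momenta of $V$ and of the jets. Its boundaries are assumed to be smooth, and transverse to each other and to the edges of phase space. We expand in $m$ at fixed $F$ and $R$.

We call $\sigma_{\rm LP}$ the sum of the terms that do not vanish as $m\to0$. By quasi-collinear factorization~\cite{CDT}, this is the massless NLO cross-section without incoming $b$ quarks. The only difference is the known conversion of $\alpha_s$ and of the gluon density between four and five flavours~\cite{CGN}.

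Consider first a tree amplitude in which the $b$ has momentum $k\sim m$ and the $\bar b$ has hard momentum $p_2$. It is singular when the $b$ is attached to an external gluon or to the $\bar b$. With the vertex $ig_st^A\gamma^\mu$, the leading term is
\begin{equation}
M=g_s\sum_i\frac{\bar u(k)\chi_i}{2p_i\cdot k},\qquad
\chi_i=-t^A\slashed\varepsilon_i\slashed p_iX_i\quad(i\ \text{a gluon}),\qquad
\chi_2=t^A\slashed Y^Av(p_2).
\label{eq:soft}
\end{equation}
Here $\varepsilon_i$ is the polarization vector of gluon $i$, conjugated if it is outgoing, and $A$ is its colour. The spinor $X_i$ is the massless tree amplitude in which gluon $i$ is replaced by an outgoing $b$ (an incoming $\bar b$ if $i$ is incoming), with the spinor of that quark removed. The vector $Y^A_\mu$ is the tree amplitude in which the $\bar b$ is replaced by a gluon, with its polarization vector removed.

The $\chi_i$ do not depend on $k$ or $m$. They satisfy
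\begin{equation}
\slashed p_i\chi_i=0,\qquad \bar\chi_j\chi_i=0 .
\label{eq:chi}
\end{equation}
The first relation follows from $p_i\cdot\varepsilon_i=0$ and from the Ward identity $p_2\cdot Y=0$. The second holds because each $\chi_i$ is an odd number of Dirac matrices acting on the same helicity spinor $v(p_2)$. Summing over the spin of the soft quark gives
\begin{equation}
\sum|M|^2=g_s^2\sum_{i,j}\frac{\bar\chi_j\,\slashed k\,\chi_i}{4\,(p_i\cdot k)(p_j\cdot k)} .
\label{eq:softsq}
\end{equation}

The Born cross-section is analytic in $m^2$ inside the cuts. For the virtual corrections, let $\lambda=m/Q$. The modes that occur through two loops are the following~\cite{regions,Stotsky}:
\begin{itemize}
\item hard momenta, collinear momenta $Q(1,\lambda^2,\lambda)$, and soft momenta $k\sim m$;
\item hard-collinear momenta $Q(1,\lambda,\sqrt\lambda)$, in a jet through which a soft momentum flows;
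\item gluons attached to a massive leg, with $\lambda$ or $\lambda^2$ times a momentum collinear to that leg. We call the first kind soft-collinear. It arises only together with a soft loop.
\end{itemize}
After the sum over spins, explicit factors of $m$ appear in even powers. Odd powers can therefore only come from the integrals.

In a region with no soft loop, all light-cone components scale with even powers of $\lambda$. The transverse components of a collinear sector enter the denominators only through their products with one another, so they contribute in pairs. These regions give even powers of $m$.

The same holds for a soft region whose denominators contain only two directions $p_i$ and $p_j$. After tensor reduction, each scalar integral is homogeneous in $p_i$ and in $p_j$. It is thus an integer power of $p_i\cdot p_j$ times a power of $m$, which is even by dimensional analysis. An odd power needs a soft loop that depends on \emph{three} directions. At one loop the soft line has only two ends, so the NLO virtual corrections have no linear term.

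We turn to real emission. If the light parton is not clustered with a heavy quark, both heavy quarks are hard and separated from all other partons. The integrand and its infrared subtraction terms are then analytic in $m^2$. It remains to treat the case in which the light parton, of momentum $p_1$, is clustered with the $b$. The case $b\leftrightarrow\bar b$ is identical. We write
\begin{equation}
k=m_T(\xi+x\,e),\qquad \xi=(\cosh y,0,0,\sinh y),\qquad e=(0,\cos\phi,\sin\phi,0),
\end{equation}
with $m_T^2=k_T^2+m^2$ and $x=k_T/m_T$, and we set $w=m/k_T$. The phase-space measure is $k_T\,dk_T\,dy\,d\phi/(16\pi^3)$.

At fixed $k_T$, the only collinear denominator that can become small is
\begin{equation}
p_1\cdot k=p_{T1}k_T\Big[2\sqrt{1+w^2}\,\sinh^2\frac{\Delta y}{2}+2\sin^2\frac{\Delta\phi}{2}+\sqrt{1+w^2}-1\Big].
\label{eq:den}
\end{equation}
In smooth angular coordinates $\vec\theta\simeq(\Delta y,\Delta\phi)$ it is proportional to $\theta^2+w^2$. The squared amplitude has a simple pole in this quantity, and a double pole multiplied by $m^2$. The numerators are smooth in $\vec\theta$ and $w^2$. Since the azimuthal average of a smooth function is smooth in $\theta^2$, integrating over all variables except $k_T$ gives
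\begin{equation}
\frac{d\sigma}{dk_T}=L(k_T)\ln w+C(k_T)+\rho(k_T,w),\qquad \rho=O(w^2\ln w)\quad(w\to0).
\label{eq:rho}
\end{equation}
The soft-gluon singularity does not alter this structure. Indeed $p_{T1}^2|M|^2$ is smooth at $p_{T1}=0$, and the singularity is extracted with a plus prescription in $p_{T1}$~\cite{FKS}. The terms $L$ and $C$ are integrable at $k_T=0$ and belong to $\sigma_{\rm LP}$. For $k_T>\Lambda$, with $\Lambda$ a small fixed fraction of the jet threshold, the remainder is $O(m^2)$.

For $k_T<\Lambda$ the light parton is hard. The limit $k_T\to0$ at fixed $w$ is finite and is given by Eq.~(\ref{eq:softsq}). Corrections to it, from the amplitude and from recoil, carry one more power of $k_T$ and have the same structure~(\ref{eq:rho}). Hence
\begin{equation}
\rho(k_T,w)-\rho(0,w)=
\begin{cases}O(k_T\,w^2\ln w), & w<1/2,\\ O(m), & w>1/2.\end{cases}
\end{equation}
This difference integrates to $O(m^2)$, and so does $\rho(0,w)$ over $k_T>\Lambda$. The leading power correction is therefore
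\begin{equation}
\int_0^\infty dk_T\,\rho(0,m/k_T),
\label{eq:master}
\end{equation}
which is exactly linear in $m$.

In the soft limit the $b$ joins jet~1 when its direction lies in
\begin{equation}
\mathcal A=\{\Delta R_{k1}<R\}\setminus\{\Delta R_{k2}<R\ \text{and}\ r_2\Delta R_{k2}<r_1\Delta R_{k1}\}.
\end{equation}
Here $r_i=1$ for the $k_T$ and Cambridge/Aachen algorithms, and $r_i=1/p_{Ti}$ for anti-$k_T$. We split $\mathcal A$ into a small disc $\Delta R_{k1}<\delta$ and the rest.

Outside the disc, $\rho$ is the integral of the massive integrand minus the massless one. Write $p_i\cdot k=m_Ta_i(1-c_ix)$ with $a_i=p_i\cdot\xi$. Then $c_i=\cos(\phi-\phi_i)/\cosh(y-y_i)$ for an outgoing parton, and $c_i=0$ for an incoming one. We have
\begin{equation}
\frac{k_T\,k^\mu}{(p_i\cdot k)(p_j\cdot k)}=\frac{1}{a_ia_j(c_i-c_j)}\left[\frac{x\,(c_i\xi+e)^\mu}{1-c_ix}-\frac{x\,(c_j\xi+e)^\mu}{1-c_jx}\right].
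\label{eq:pf}
\end{equation}
The massless integrand is the value at $x=1$, and $dk_T=m\,dx/(1-x^2)^{3/2}$. An integration by parts, followed by $x=\sin\psi$, gives
\begin{equation}
\int_0^1\frac{dx}{(1-x^2)^{3/2}}\left[\frac{x}{1-cx}-\frac1{1-c}\right]
=-\int_0^{\pi/2}\frac{\sin\psi\,d\psi}{(1-c\sin\psi)^2}\equiv-h(c),
\end{equation}
where
\begin{equation}
h(c)=\frac{1}{1-c^2}+\frac{c\,\arccos(-c)}{(1-c^2)^{3/2}} .
\end{equation}
The $k_T$ integral of Eq.~(\ref{eq:pf}) minus its massless limit is thus $mK_{ij}^\mu$, with
\begin{equation}
K_{ij}^\mu=-\frac{(c_i\xi+e)^\mu\,h(c_i)-(c_j\xi+e)^\mu\,h(c_j)}{a_ia_j\,(c_i-c_j)} .
\label{eq:K}
\end{equation}
For $c_i=c_j$ the quotient is read as a derivative. In particular $p_i\cdot K_{ii}=-h(c_i)/a_i$.

Inside the disc the dominant term is $i=j=1$, which is present when parton~1 is a gluon. Summing over its colour and polarization gives $\bar\chi_1\slashed k\chi_1=4C_F(p_1\cdot k)|M_B|^2$, where $M_B=\bar u(p_1)X_1$ is the massless $Vb\bar b$ Born amplitude. With $p_1\cdot k\simeq p_{T1}k_T(\theta^2+w^2)/2$, the angular integral of $k_T/(p_1\cdot k)$ is $(2\pi/p_{T1})\ln(1+\delta^2/w^2)$. Removing the leading power, $\ln(\delta^2/w^2)$, leaves
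\begin{equation}
\frac{2\pi}{p_{T1}}\int_0^\infty dk_T\,\ln\Big(1+\frac{m^2}{k_T^2\delta^2}\Big)=\frac{2\pi^2m}{p_{T1}\delta}.
\label{eq:disc}
\end{equation}

Everything else in the disc is $O(m\delta)$. To see this, note that $\slashed p_1\chi_1=0$ makes the singular part of the interference terms proportional to $\vec\theta/(\theta^2+w^2)$. It cancels between $\vec\theta$ and $-\vec\theta$. The remaining terms, including the corrections to the small-angle form of Eq.~(\ref{eq:den}), are bounded. They differ from their massless limits by $O\big(w^2/(\theta^2+w^2)\big)$. This integrates to $O(m/\theta)$ over $k_T$, and then to $O(m\delta)$ over the disc.

Combining the two parts, we obtain
\begin{equation}
\boxed{\;\sigma_{\rm lin}=\frac{\alpha_s\,m}{16\pi^2}\int d\Pi\,F\,\lim_{\delta\to0}\Bigg[\frac{8\pi^2C_F|M_B|^2}{p_{T1}\,\delta}
+\!\!\int\limits_{\mathcal A,\ \Delta R_{k1}>\delta}\!\!\!dy\,d\phi\,\sum_{i,j}\bar\chi_j\slashed K_{ij}\chi_i\Bigg]+(b\leftrightarrow\bar b)\;}
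\label{eq:siglin}
\end{equation}
Spins and colours are summed. The measure $d\Pi$ contains the sum over real-emission channels, their parton densities, flux and averaging factors, and the massless phase space of $V$, $p_1$ and $p_2$ with $\Delta R_{12}>R$. The first term is absent when parton~1 is a quark. The limit exists because $h(c_1)\simeq\pi/\theta^3$ near the jet axis.

We have two analytic checks. First, Lorentz invariance forbids a linear term when the $i=j=1$ contribution is integrated over all directions. In terms of the complete elliptic integrals $\mathsf K$ and $\mathsf E$ of modulus $x$,
\begin{equation}
\int dy\,d\phi\,\frac{k_T}{p_1\cdot k}=\frac{4\pi}{p_{T1}}\,x\mathsf K(x),\qquad
\int_0^\Lambda dk_T\,x\mathsf K=m\,\frac{\mathsf K-\mathsf E}{\sqrt{1-x^2}}\bigg|_{k_T=\Lambda}=\Lambda\Big(\ln\frac{4\Lambda}{m}-1\Big)+O(m^2),
\end{equation}
and the linear term is indeed absent. It follows that the $i=j=1$ part of the bracket in Eq.~(\ref{eq:siglin}) equals $4C_F|M_B|^2\int dy\,d\phi\,h(c_1)/a_1$, integrated over the complement of $\mathcal A$. This part is positive for every $R$.

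Second, the small-$R$ jet function in Eq.~(2.21) of Ref.~\cite{DKL} contains $(\alpha_sC_F/2\pi)f(b)$, with $b=m^2/(p_TR)^2$ and
\begin{equation}
f(b)=\int_0^1dz\,\frac{1+z^2}{1-z}\ln\frac{z^2+b}{1+b}=f(0)+\pi\sqrt b+O(b\ln b).
\end{equation}
Its other terms have no linear part. This agrees with Eq.~(\ref{eq:siglin}) when $\mathcal A$ is a small disc.

\section{Two-loop calculation}
\label{sec:two}

We now consider the spin-summed interference of the two-loop and Born amplitudes, at fixed wide-angle kinematics. All external momenta are taken as outgoing, and $\sigma_{ij}=-2p_i\cdot p_j-i0$. By Section~\ref{sec:nlo}, an odd power of $m$ needs a soft loop that depends on three directions.

A soft integral has a scale only if it contains a $b$-quark line. A closed soft $b$ loop inserted in a gluon propagator uses both loop momenta and connects only two directions. We are left with an open soft $b$ line running from a leg $j$ to a different leg $i$. As in Eq.~(\ref{eq:soft}), $j$ is a gluon or the $\bar b$, and $i$ is a gluon or the $b$. At one loop such a line gives the factor
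\begin{equation}
\int\frac{d^dk}{(2\pi)^d}\,\frac{i(\slashed k+m)}{(k^2-m^2)(-2p_i\cdot k)(2p_j\cdot k)},
\label{eq:one}
\end{equation}
which is $O(m)$. Two such lines give $O(m^2)$, so we need only one line, at leading power.

Let $M_{ij}[\Gamma]$ be the sum of the one-loop graphs of this type, with the factor~(\ref{eq:one}) replaced by a Dirac and colour matrix $\Gamma$ and the rest evaluated at $k=m=0$. This is a tree-level quantity. The two ends of the line obey Eq.~(\ref{eq:chi}), so
\begin{equation}
M_{ij}[\slashed p_i\Gamma]=M_{ij}[\Gamma\slashed p_j]=0 .
\label{eq:proj}
\end{equation}
When both ends are quark legs, the hard amplitude has two gluon indices. Contracting one of them with its momentum leaves a term proportional to the other gluon momentum, which the Dirac equation removes, so Eq.~(\ref{eq:proj}) still holds. Terms in $\Gamma$ with an even number of Dirac matrices flip a quark helicity and do not interfere with the massless Born amplitude. We keep only the odd terms.

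The third direction must be supplied by a gluon attached to a leg $l\neq i,j$. If this gluon does not end on the soft quark, the integrand depends on $k$ only through $k^2$, $p_i\cdot k$ and $p_j\cdot k$. Then $\slashed k$ integrates to a combination of $\slashed p_i$ and $\slashed p_j$, and the graph vanishes by Eq.~(\ref{eq:proj}). So the gluon, of momentum $\ell$, must end on the soft quark. It can be soft or, if $l$ is massive, soft-collinear.

The soft-collinear region does not contribute at $O(m)$. There $\ell$ is parallel to $p_l$ at leading power, so the vertex $\slashed p_l$ is proportional to $\slashed\ell$. With $k_1=k_2+\ell$,
\begin{equation}
\frac1{\slashed k_1-m}\,\slashed\ell\,\frac1{\slashed k_2-m}=\frac1{\slashed k_2-m}-\frac1{\slashed k_1-m}.
\label{eq:ward}
\end{equation}
Each term has a single quark propagator and vanishes by the previous argument.

Only the region with both loops soft remains. Label $(i,j,l)$ as $(1,2,3)$. Leg~3 emits the gluon with the eikonal factor $-g_s\mathbf T_3^Cp_3^\mu/(p_3\cdot\ell)$, where $\mathbf T_3$ is its colour operator~\cite{CS}. The factors of $i$ and the signs multiply to one, so Eq.~(\ref{eq:one}) is replaced by $g_s^2\,t^C\mathbf T_3^C\,S$, with
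\begin{equation}
S=\int\frac{d^dq_1}{(2\pi)^d}\frac{d^dq_2}{(2\pi)^d}\,
\frac{2\,(m^2\slashed p_3-\slashed q_1\slashed p_3\slashed q_2)}{(q_1^2-m^2)(q_2^2-m^2)\,q_3^2\,\prod_{r=1}^3(2p_r\cdot q_r)} .
\label{eq:S}
\end{equation}
Here $q_1=-k_1$, $q_2=k_2$ and $q_3=\ell=-q_1-q_2$. All denominators carry $+i0$, and $d=4-2\epsilon$.

We evaluate $S$ for $\sigma_{rs}>0$. Introduce Schwinger parameters $\alpha_r$ for the quadratic denominators and $\beta_r$ for the linear ones. The Gaussian integral gives
\begin{equation}
-(4\pi)^{-d}\,U^{-d/2}\,e^{-(\alpha_1+\alpha_2)m^2-\eta_1-\eta_2-\eta_3},
\end{equation}
where $U=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$ and $\eta_3=\alpha_3\beta_1\beta_2\sigma_{12}/U$, with $\eta_1$ and $\eta_2$ obtained by cyclic permutation.

Because of Eq.~(\ref{eq:proj}) and $\slashed p_3^2=0$, only the following parts of the Gaussian averages survive in the numerator:
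\begin{equation}
\langle q_1\rangle\to\frac{\alpha_3\beta_2}{U}p_2,\qquad
\langle q_2\rangle\to\frac{\alpha_3\beta_1}{U}p_1,\qquad
\langle q_1^\mu q_2^\nu\rangle_{\rm conn}=\frac{\alpha_3}{2U}g^{\mu\nu}.
\end{equation}
Equation~(\ref{eq:proj}) also gives $\slashed p_2\slashed p_3\slashed p_1\to\sigma_{12}\slashed p_3$. The numerator becomes
\begin{equation}
2\slashed p_3\Big[m^2+\frac{(d-2)\alpha_3}{2U}-\frac{\alpha_3\,\eta_3}{U}\Big].
\end{equation}
With $\Sigma=\sigma_{12}\sigma_{13}\sigma_{23}$, the change of variables from $\beta_r$ to $\eta_r$ reads
\begin{equation}
d^3\beta=\frac{U^{3/2}}{2\sqrt{\alpha_1\alpha_2\alpha_3\,\Sigma}}\,\frac{d^3\eta}{\sqrt{\eta_1\eta_2\eta_3}} .
\end{equation}
The $\eta$ integrals give $\pi^{3/2}$ and replace $\eta_3$ by $1/2$. Therefore
\begin{equation}
S=-\frac{\pi^{3/2}}{(4\pi)^d}\frac{\slashed p_3}{\sqrt\Sigma}\,J,\qquad
J=\int\frac{d^3\alpha\;U^{\epsilon-1/2}}{\sqrt{\alpha_1\alpha_2\alpha_3}}\Big[m^2+\frac{(1-2\epsilon)\alpha_3}{2U}\Big]e^{-(\alpha_1+\alpha_2)m^2}.
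\end{equation}

The $\alpha_3$ integral is a Beta function. Setting $\alpha_1=z\tau$ and $\alpha_2=(1-z)\tau$, and defining each integral by continuation in $\epsilon$, we find
\begin{align}
J&=\frac{\sqrt\pi\,\Gamma(-\epsilon)}{\Gamma(\frac12-\epsilon)}\int_0^1dz\,[z(1-z)]^{\epsilon-1/2}\int_0^\infty d\tau\,\tau^{2\epsilon-1/2}\Big(m^2+\frac1{2\tau}\Big)e^{-\tau m^2}\nonumber\\
&=\frac{\sqrt\pi\,\Gamma(-\epsilon)}{\Gamma(\frac12-\epsilon)}\,B\big(\tfrac12+\epsilon,\tfrac12+\epsilon\big)\;2\epsilon\,\Gamma\big(2\epsilon-\tfrac12\big)\,m^{1-4\epsilon}
=4\pi^{3/2}m+O(\epsilon).
\label{eq:J}
\end{align}
Thus $S=-m\slashed p_3/(64\pi\sqrt\Sigma)$. The part of the two-loop amplitude that generates the $O(m)$ interference is
\begin{equation}
\boxed{\;M^{(2)}_{\rm lin}=-\frac{\alpha_s\,m}{16}\sum_{(i,j)}\ \sum_{l\neq i,j}
\frac{\mathbf T_l^C\,M_{ij}[\,t^C\slashed p_l\,]}{\sqrt{\sigma_{ij}}\,\sqrt{\sigma_{il}}\,\sqrt{\sigma_{jl}}}\;}
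\label{eq:Mlin}
\end{equation}
The first sum runs over the ordered pairs described above. The $-i0$ in $\sigma_{ij}$ fixes the continuation to physical momenta. Since the result is finite, it does not depend on the infrared subtraction scheme.

Again there are two checks. The pole of $\Gamma(-\epsilon)$ in Eq.~(\ref{eq:J}) comes from $\ell$ collinear to $p_3$, where Eq.~(\ref{eq:ward}) requires a cancellation. The factor $2\epsilon$ provides it, and this tests the relative weights of all three terms in the numerator.

The derivation also applies to $l^+l^-\to\gamma\gamma$, for which the two-loop master integrals were expanded using differential equations. Reference~\cite{Stotsky} lists exactly two half-integer exponents, $(m^2)^{-1/2-2\epsilon}$ and $(m^2)^{-1/2-3\epsilon}$. These match our two three-direction regions: the doubly soft one scales as $m^{-4\epsilon}$, and the one with a soft-collinear gluon as $m^{-6\epsilon}$. That reference finds that only the first contributes at $O(m)$ and that its contribution is imaginary, as Eq.~(\ref{eq:Mlin}) predicts. We have not compared the coefficient itself.

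\section{Analytic results}
\label{sec:res}

For both $Wb\bar b$ and $Zb\bar b$ production, with or without a veto on a third jet, we have shown that
\begin{equation}
\sigma_{\rm NLO}(m)=\sigma_{\rm LP}+\sigma_{\rm lin}+O(m^2),
\label{eq:final}
\end{equation}
with $\sigma_{\rm lin}$ given by Eq.~(\ref{eq:siglin}). Only massless tree amplitudes for $V+2$ partons enter. Adding $\sigma_{\rm lin}$ to a massless NLO calculation reduces its mass error from $O(m)$ to $O(m^2)$.

For narrow jets with $\Delta R_{b\bar b}\gg R$, the region $\mathcal A$ is a disc, and Eq.~(\ref{eq:disc}) with $\delta=R$ gives
\begin{equation}
d\sigma_{\rm lin}=\frac{\alpha_sC_F}{2}\,\frac{m}{R}\Big(\frac1{p_{T,b}}+\frac1{p_{T,\bar b}}\Big)\,d\sigma_{\rm LO}\,\big[1+O(R^2)\big].
\label{eq:narrow}
\end{equation}
The linear term is therefore not zero. It is positive because the mass makes it harder for a soft $b$ to escape from the jet. The $1/R$ enhancement resembles that of hadronization corrections~\cite{DMS}, but here the coefficient is calculable. The observable is infrared safe at this order, so infrared safety alone does not make mass corrections quadratic. Numerical extrapolations of massive calculations to $m=0$ must allow for a linear term.

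To indicate the size, take $m=4.62$~GeV and $\alpha_s=0.13$. Equation~(\ref{eq:narrow}) gives $1.9\%$ per jet for $R=0.7$ and $p_T=30$~GeV. It gives $1.0\%$ per jet for $R=0.4$ and $p_T=100$~GeV, where $m^2/p_T^2$ is only $0.2\%$. This term does not explain the 8--10\% reduction found in Ref.~\cite{FRW}, which has the opposite sign and arises mainly at low $m_{b\bar b}$, where mass effects are already present at LO. At the 15~GeV threshold used there, $m/(p_TR)=0.44$ and the exact mass dependence is still needed.

At two loops, the channels $q\bar q'\to Vb\bar b$ have a single pair, $(i,j)=(b,\bar b)$, with momenta $p_1$ and $p_2$. Let $H^{\mu\nu}_{AB}=t^At^BH_1^{\mu\nu}+t^Bt^AH_2^{\mu\nu}$ be the tree amplitude for $q\bar q'\to Vg(p_1)g(p_2)$. Then $M_{12}[\Gamma]=g_s^2\,\bar u(p_1)\gamma_\mu t^A\,\Gamma\,t^B\gamma_\nu v(p_2)\,H^{\mu\nu}_{AB}$. For the physical incoming momenta $P_q$ and $P_{\bar q}$, define
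\begin{equation}
n_l=P_l\,\sqrt{\frac{s_{12}}{(2P_l\cdot p_1)(2P_l\cdot p_2)}},\qquad s_{12}=2p_1\cdot p_2 .
\end{equation}
Equation~(\ref{eq:Mlin}) becomes
\begin{equation}
M^{(2)}_{\rm lin}=\frac{i\pi\alpha_s^2\,m}{4s_{12}}\sum_{l=q,\bar q}\bar u(p_1)\gamma_\mu\slashed n_l\gamma_\nu\,t^At^Ct^B\,v(p_2)\;\mathbf T_l^CH^{\mu\nu}_{AB}.
\end{equation}

Write the Born amplitude as $t^D\otimes t^D\,\hat M^{(0)}$. By the Fierz identity, the four colour contractions in the interference are all equal, up to the sign of $\mathbf T_l$, to
\begin{equation}
{\rm tr}(t^At^Ct^Bt^D)\,{\rm tr}(t^Ct^At^Bt^D)=-\frac{(N_c^2-1)(N_c^2-3)}{16N_c^2}.
\end{equation}
For $N_c=3$ this is $-1/3$, and the colour-summed interference is
\begin{equation}
\langle M^{(0)}|M^{(2)}_{\rm lin}\rangle=-\frac{i\pi\alpha_s^2\,m}{12\,s_{12}}\;\hat M^{(0)*}\;\bar u(p_1)\gamma_\mu(\slashed n_{\bar q}-\slashed n_q)\gamma_\nu v(p_2)\,(H_1+H_2)^{\mu\nu}.
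\end{equation}
Only the abelian combination $H_1+H_2$ enters. The term is suppressed by $1/N_c^2$, so it is also absent from leading-colour amplitudes with exact mass dependence, such as those of Ref.~\cite{ttW}. For $gg\to Zb\bar b$ one uses Eq.~(\ref{eq:Mlin}) with the six pairs that contain an incoming gluon.

The effect on cross-sections follows from the phase of Eq.~(\ref{eq:Mlin}). Among any three real light-like momenta, either one or three pairs have $\sigma<0$, so the product of square roots is imaginary. The rest of the interference is a product of two tree-level expressions with real couplings. After summing over spins and colours it has the form $C_0+iC_1\,\epsilon_{\mu\nu\rho\sigma}P_a^\mu P_b^\nu p_1^\rho p_2^\sigma$, where $P_{a,b}$ are the incoming momenta and $C_{0,1}$ are real functions of scalar products. Hence, in every channel,
\begin{equation}
2\,{\rm Re}\,\langle M^{(0)}|M^{(2)}_{\rm lin}\rangle\ \propto\ \epsilon_{\mu\nu\rho\sigma}P_a^\mu P_b^\nu p_1^\rho p_2^\sigma .
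\end{equation}
A reflection in a plane containing the beams reverses this quantity. It leaves unchanged the scalar products, the jet algorithm, and all cuts on transverse momenta, rapidities and invariant masses.

The linear two-loop term therefore integrates to zero in fiducial cross-sections and in distributions such as $d\sigma/dm_{b\bar b}$. For these observables, the power corrections neglected by massification in Refs.~\cite{Buonocore,MSW} are $O(m^2/Q^2)$, one power smaller than the quoted $O(m/Q)$. For reflection-odd observables the same accuracy is reached by adding Eq.~(\ref{eq:Mlin}) to the massified amplitude.

These statements are asymptotic. They do not bound the $O(m^2)$ terms, and they do not apply near $m_{b\bar b}=2m$. We have not computed the linear terms from real radiation at NNLO. Massive calculations include these through their exact real-emission amplitudes, but a massless NNLO calculation would need them.

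\end{document}
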